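\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Knots and links of complex tangents in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy

\begin{abstract}
For each $n\ge3$, all non-empty closed orientable submanifolds of codimension two in $S^n$ are shown to occur as sets of complex tangents of generic embeddings of $S^n$ into $\C^n$. More generally, we give a necessary and sufficient condition in $K$-theory for a submanifold of a closed $n$-manifold to occur in this way, for any complex $n$-manifold as the target and any isotopy class of embeddings. The proof rests on an $h$-principle for embeddings with prescribed CR singular strata, valid for all dimensions of the source and the target. Without genericity, every proper closed subset of a closed connected orientable $3$-manifold is the set of complex tangents of a smooth embedding into $\C^3$.
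\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}
Let $F$ be an embedding of a smooth $n$-manifold $M$ into a complex $n$-manifold $X$. A point $x\in M$ is \textit{a complex tangent} of $F$ when $dF_x(T_xM)$ contains a complex line, and $F$ is \textit{totally real} when it has no such point. The complex tangents of a generic embedding form a stratified set of codimension two, which is tied to the characteristic classes of $M$ and $X$ (see e.\,g.\ \cite{Lai,Webster}). We are concerned with the converse question of which sets actually occur.

In this paper we answer the question for all $n\ge3$. Let $M$ be closed and connected, let $f\co M\to X$ be an embedding, and let $i\co L\to M$ be the inclusion of a non-empty closed submanifold of codimension two. We show that $f$ is isotopic to a generic embedding whose set of complex tangents is exactly $L$ if and only if
\begin{equation}\label{eq:K}
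i_![Q]=[f^*TX]-[TM\otimes\C]\quad\text{in }K(M)
\end{equation}
for some coorientation of $L$ and some complex line bundle $Q$ over $L$ (Theorem~\ref{thm:main}). The isotopy can be taken arbitrarily $C^0$-small. For $M$ orientable, $n=3$ and $X=\C^3$, the condition reads $[L]=0\in H_1(M;\Z)$, and we recover the theorem of Kasuya and Takase \cite{KT}, which followed work of Elgindi \cite{E12} on knots in $S^3$. For orientable $4$-manifolds in $\C^4$ the condition is still $[L]=0$, whereas in dimension five the first Pontryagin class gives a second obstruction. For $S^n$ in $\C^n$ it holds for every orientable $L$. To our knowledge, only particular submanifolds had been realised when $n\ge4$, such as the surface of genus two in $S^4$ obtained recently by Slapar and Strle \cite{SS4}.

The proof in \cite{KT} goes through stable maps from $3$-manifolds to the plane. We work instead with the complexified differential, and prove an $h$-principle: the degeneracy loci of a generic formal differential are those of an actual embedding (Theorem~\ref{thm:h}). This covers the strata of higher corank, and source manifolds of any dimension. It may be compared with Eliashberg's theorem on smooth maps with prescribed folds \cite{El}.

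The proof has two main steps. The first makes the formal differential into a genuine one near its degeneracy locus (Theorem~\ref{thm:maps}). The locus is defined by complex equations, so half of its complexified normal directions do not affect these equations to first order. We use these spare directions to absorb the error of a corrugation. The second step corrects the homotopy class of the differential by a local change of its kernel (\S\ref{sect:h}). As in \cite{KT} and \cite{SS4}, the construction is completed away from the locus by Gromov's theorem on totally real embeddings.

We also show that genericity is essential to the homological obstruction. Every proper closed subset of a closed connected orientable $3$-manifold, for instance a homologically non-trivial knot, a wild arc or a ball, is the set of complex tangents of a smooth embedding into $\C^3$ (Theorem~\ref{thm:closed}). The same theorem gives the exact condition for non-orientable $3$-manifolds.

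Throughout, ``smooth'' means $C^\infty$, and manifolds and maps are smooth. The phrase ``near $C$'' means ``on some neighbourhood of $C$''.

\section{Complex tangents}\label{sect:CT}
Let $f\co M\to X$ be an embedding of a closed $m$-manifold into a complex $n$-manifold, where $m<2n$, and put
\[
E=TM\otimes\C,\qquad W=f^*TX.
\]
By \textit{a homomorphism} we mean a complex bundle map $\Phi\co E\to W$. We call it \textit{a formal immersion} if it is injective on $TM\subset E$. All derivatives are extended complex-linearly to $E$. For a map $F$ which is $C^0$-close to $f$, we identify $F^*TX$ with $W$ by complex-linear parallel transport along short geodesics, so that $dF$ is a homomorphism.

\begin{definition}
For $k\ge1$, let $\Sigma_k(\Phi)$ be the set where $\Phi$ has complex rank $\min(m,n)-k$. The union $\Sigma(\Phi)$ of these sets is \textit{the singular set} of $\Phi$. We say that $\Phi$ is \textit{generic} if it is transverse to all the rank strata of $\Hom(E,W)$. An immersion is \textit{generic} if its differential is.
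\end{definition}

For an immersion $F$, a vector $v+iv'$ lies in the kernel of $dF$ exactly when $dF(v)=-JdF(v')$. Hence $\Sigma(dF)$ is the set of complex tangents if $m\le n$. For any $m$ it is known as the CR singular set. Generic embeddings are open and dense among embeddings.

When dealing with $\Sigma_k=\Sigma_k(\Phi)$, we write $Z$ and $Q$ for the kernel and the cokernel of $\Phi$ over $\Sigma_k$, and put
\[
\rho=\min(m,n)-k,\qquad r=m-\rho,\qquad d=r(n-\rho),\qquad e=m-2d.
\]
Thus $Z$ has rank $r$. If $\Phi$ is generic, then $\Sigma_k$ is a submanifold of dimension $e$, and
\begin{equation}\label{eq:dim}
\dim\Sigma(\Phi)\le\min(m,2n-m)-2\le n-2.
\end{equation}
A matrix with an invertible lower right block $g$ of size $\rho$ factors as
\begin{equation}\label{eq:schur}
\begin{pmatrix}a&b\\c&g\end{pmatrix}
=\begin{pmatrix}1&b\\0&g\end{pmatrix}
\begin{pmatrix}\sigma&0\\0&1\end{pmatrix}
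\begin{pmatrix}1&0\\g^{-1}c&1\end{pmatrix},
\qquad\sigma=a-bg^{-1}c.
\end{equation}
The Schur complement $\sigma$ is a holomorphic submersion to $\C^d$, and its zero set consists of the matrices of rank $\rho$. Therefore, if $\Phi$ is generic, there are coordinates $(s,u)\in\R^e\times\C^d$ around any point of $\Sigma_k$, and local frames of $E$ and $W$, in which $\Phi=\diag(u,1)$. We call these \textit{a normal chart} and \textit{normal frames}.

Away from the singular set we rely on the following relative form of Gromov's theorem on directed embeddings.

\begin{theorem}[{Gromov \cite[\S2.4.5]{Gromov}; see also \cite[\S\S19.3--19.4]{EM}}]\label{thm:gromov}
Let $g\co M\to X$ be an embedding and $\Sigma\subset M$ a closed set. Suppose that $dg$ is homotopic, through formal immersions equal to $dg$ near $\Sigma$, to one which has rank $\min(m,n)$ off $\Sigma$. Then an arbitrarily $C^0$-small isotopy, fixed near $\Sigma$, takes $g$ to an embedding whose differential has rank $\min(m,n)$ off $\Sigma$.
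\end{theorem}

The ampleness required here holds for all $m<2n$. Indeed, let $\tau$ be a hyperplane in a real $m$-plane whose complex span has dimension $\min(m,n)$. The vectors $v$ for which $\tau+\R v$ fails to be such an $m$-plane form a linear subspace of codimension at least two.

Theorem~\ref{thm:gromov} has mostly been used to remove singular points. Closed orientable $3$-manifolds have totally real embeddings into $\C^3$ \cite{F86}. Isolated singular points can be cancelled in suitable pairs on surfaces (see \cite{F92}) and in real codimension two \cite{Slapar}. Slapar and Strle \cite{SS3} have shown that, on an oriented $3$-manifold in a complex threefold, a sublink of complex tangents can be cancelled if it bounds a Seifert surface disjoint from the other components. They also point out that further obstructions are to be expected in higher dimensions.

As for creating complex tangents, Elgindi has realised real algebraic subsets of the Heisenberg groups \cite{E14}, and has studied how to prescribe the complex lines along a null-homologous link in a $3$-manifold \cite{E25}. The embedding of $S^4$ in \cite{SS4} is built from an explicit model along the boundary of a handlebody in $\R^3$, and all its complex tangents are hyperbolic. We shall prescribe the set of complex tangents, but not their elliptic or hyperbolic type.

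\bigskip

We begin with the necessity of \eqref{eq:K}, which is a $K$-theoretic form of the characteristic class formulas in \cite{Lai,Webster}. A coorientation of a closed submanifold $i\co L\to M$ of codimension two makes its normal bundle $p\co\nu\to L$ a complex line bundle. We identify $\nu$ with a tubular neighbourhood. For a bundle $Q$ over $L$, evaluation gives a map
\begin{equation}\label{eq:taut}
\tau\co p^*(Q\otimes\nu^*)\longrightarrow p^*Q
\end{equation}
which is invertible off $L$. Its difference class in $K(M,M\smallsetminus L)$ has the image $i_![Q]$ in $K(M)$.

\begin{theorem}\label{thm:nec}
Let $m=n$. If the complex tangents of a generic immersion $F$ homotopic to $f$ form a submanifold $L$ of codimension two, then \eqref{eq:K} holds for some coorientation of $L$ and some line bundle $Q$.
\end{theorem}

\begin{proof}
In a normal chart at a point of $\Sigma_k(dF)$ we have $L=\{\det u=0\}$. For $k\ge2$ this is a cone which spans the whole space, so it is not a submanifold of codimension two. Hence $L=\Sigma_1(dF)$, and $Z$ and $Q$ are line bundles. By \eqref{eq:schur}, near $L$ the map $dF$ is isomorphic to the sum of an identity map and a map $\sigma\co p^*Z\to p^*Q$ vanishing transversely along $L$. The derivative of $\sigma$ identifies $\nu$ with $\Hom(Z,Q)$, and so coorients $L$. The linearisation of $\sigma$ is then \eqref{eq:taut}. Since $dF$ is invertible off $L$, we obtain $[F^*TX]-[E]=i_![Q]$.
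\end{proof}

\section{Degenerate complex tangents of $3$-manifolds}\label{sect:closed}
In this section, which is not used later, we drop the assumption of genericity. Let $M$ be a closed connected $3$-manifold, and let $M^\circ$ be the complement of a small open ball. We first embed $M^\circ$ so that all its points are complex tangents, and then remove the unwanted ones by a perturbation which is flat along the others.

If $G$ is an immersion of a $3$-manifold into $\C^2$, then $dG\co E\to\C^2$ is onto, and its kernel is locally spanned by a complex vector field $Y$ which is independent of $\overline Y$. The Levi form of $G$ is non-zero where $Y$, $\overline Y$ and $[Y,\overline Y]$ are independent.

\begin{lemma}\label{lem:CR}
On a neighbourhood $U$ of $M^\circ$ there are an immersion $G\co U\to\C^2$ and a function $g_0\co U\to\C$ such that $(G,g_0)$ embeds $M^\circ$, $dg_0$ vanishes on $\ker dG$, and the Levi form of $G$ is non-zero on a dense set.
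\end{lemma}

\begin{proof}
The manifold $M^\circ$ is obtained from a possibly non-orientable handlebody $V$ by attaching $2$-handles, with core discs $D_j$. It can be compressed into any neighbourhood of $P=V\cup\bigcup D_j$, so it suffices to work near $P$.

By Wu's relation $w_2=w_1^2$, the bundle $TM\oplus\det TM$ is trivial over $M^\circ$. Hence there is an immersion $G_0\co M^\circ\to\C^2$ \cite{Hirsch}. Taking $V$ to be a thin neighbourhood of a graph, we may assume that $G_0$ embeds $V$. Near $D_j$ choose coordinates $(z,t)\in\C\times\R$ with $D_j=\{t=-|z|^2,\ |z|\le1\}$, and put $G_j(z,t)=(z,t+ij)$. Any two immersions of a $3$-ball into $\R^4$ are regularly homotopic. By general position, regular homotopies from $G_0$ to the $G_j$ restrict to an isotopy near the link $\bigcup\partial D_j$. After an ambient isotopy we may thus assume that $G_0=G_j$ near $\partial D_j$. Let $G$ be $G_0$ near $V$ and $G_j$ near $D_j$. It embeds $\bigcup D_j$, and for $t_0>-1$ close to $-1$ it embeds
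\[
V'=V\cup\bigcup\,(D_j\cap\{t\le t_0\}).
\]

Perturb $G$ slightly, keeping it fixed on the surfaces $\{t=t_0\}$, so that its Levi form is non-zero on a dense set. This is possible by Baire's theorem, since on each ball missing these surfaces it is an open and dense condition that the Levi form be non-zero somewhere. Near $D_j$, the second component of $G$ is now $t_0+ij+\zeta$, where $\zeta/(t-t_0)$ is smooth and close to $1$. Put $g_0=\exp(-1/\zeta)$ on the part $t>t_0$ of a neighbourhood of each $D_j$, and $g_0=0$ elsewhere. This function is smooth, and off the surfaces $\{t=t_0\}$ it is locally a holomorphic function of $G$. So $dg_0$ vanishes on $\ker dG$. The zero set of $g_0$ in $P$ is $V'$. Two points of $P$ with the same image under $(G,g_0)$ therefore both lie in $V'$ or both lie in $\bigcup D_j$, and so coincide. Thus $(G,g_0)$ is an embedding near $P$.
\end{proof}

\begin{lemma}\label{lem:flat}
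Let $\Omega$ be an open subset of a $3$-manifold $U$, and let $Y$ be a complex vector field on $\Omega$. Suppose that $Y,\overline Y$ are independent everywhere and that $Y,\overline Y,[Y,\overline Y]$ are independent on a dense set. Then there is a smooth function $g\co U\to\C$ which vanishes to infinite order off $\Omega$ and satisfies $Yg\ne0$ on $\Omega$.
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smoothly bounded open sets $\emptyset=\Omega_0\Subset\Omega_1\Subset\cdots$. Fix $j$, and let $\varphi$ be a defining function of $\partial\Omega_j$ which is positive inside. Generically the equations $\varphi=Y\varphi=0$ have finitely many solutions, all non-degenerate. Each solution can be moved to any nearby point by adding to $\varphi$ a small affine function times a cut-off. So we may assume that $Y,\overline Y,[Y,\overline Y]$ are independent at these points. There we have $2i\Imag(Y\overline Y\varphi)=[Y,\overline Y]\varphi\ne0$.

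We define two functions near $\partial\Omega_j$. The first is $a_j=\exp(-1/\varphi)\overline Y\varphi$ for $\varphi>0$, extended by zero. For $\varphi>0$,
\[
Ya_j=\varphi^{-2}\exp(-1/\varphi)\bigl(|Y\varphi|^2+\varphi^2\,Y\overline Y\varphi\bigr).
\]
Hence there is $\delta>0$ such that $Ya_j\ne0$ and $|\arg Ya_j|\le\pi-\delta$ for small $\varphi>0$. For the second, choose $b$ with $Yb=1$ at the finitely many points above, and put
\[
b_j=b+\varphi\,\frac{(1-Yb)\overline Y\varphi}{|Y\varphi|^2+\eta},\qquad\eta>0.
\]
On $\partial\Omega_j$ we have $1-Yb_j=\eta(1-Yb)/(|Y\varphi|^2+\eta)$, which tends uniformly to $0$ with $\eta$. So we can make $Yb_j\ne0$ and $|\arg Yb_j|<\delta$ near $\partial\Omega_j$.

The relation $Yg\ne0$ is open and ample, since it meets each principal subspace $\C$ in the empty set, the whole of $\C$, or the complement of a point. For such a relation, a formal solution which is genuine near a closed set can be replaced by a genuine solution without change near that set \cite[\S2.4.3]{Gromov}, \cite[\S18.4]{EM}. Both $Yb_j$ and $Ya_{j+1}$ take values in the contractible set $\C\smallsetminus(-\infty,0]$, so these two solutions extend to a formal solution on $\Omega_{j+1}\smallsetminus\Omega_j$. We obtain a function $g_{j+1}$ which equals $b_j$ near $\partial\Omega_j$ and $a_{j+1}$ near $\partial\Omega_{j+1}$, with $Yg_{j+1}\ne0$ on $\Omega_{j+1}\smallsetminus\Omega_j$. Extend it to $U$ with support in $\overline{\Omega}_{j+1}\smallsetminus\Omega_{j-1}$.

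Suppose that $Y(\varepsilon_1g_1+\dots+\varepsilon_jg_j)\ne0$ on $\Omega_j$, where the $\varepsilon$'s are positive, and add $\varepsilon_{j+1}g_{j+1}$. No zero appears near $\partial\Omega_j$ for any $\varepsilon_{j+1}>0$, by the bounds on the arguments. None appears on the rest of $\Omega_j$ if $\varepsilon_{j+1}$ is small, and there is none on $\Omega_{j+1}\smallsetminus\Omega_j$. If the $\varepsilon_j$ decrease fast enough, then $g=\sum\varepsilon_jg_j$ converges in $C^\infty(U)$. The sum is locally finite on $\Omega$, and $g$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $K\ne M$ be a closed subset of a closed connected $3$-manifold $M$. Then $K$ is the set of complex tangents of a smooth embedding $M\to\C^3$ if and only if the line bundle $\det(TM\otimes\C)$ is trivial over $M\smallsetminus K$. This always holds when $M$ is orientable. The embedding can be chosen in any isotopy class.
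\end{theorem}

\begin{proof}
The condition is necessary, since the determinant of the differential trivialises this bundle off $K$. Suppose that it holds. Choose $M^\circ$ with $K$ in its interior, and take $U$, $G$ and $g_0$ from Lemma~\ref{lem:CR}. The line bundle $\ker dG$ is isomorphic to $\det E$, so it is spanned by a vector field $Y$ over $\Omega=U\smallsetminus K$. Take $g$ from Lemma~\ref{lem:flat}. For small $\varepsilon>0$, the map $(G,g_0+\varepsilon g)$ embeds $M^\circ$. Its complex tangents are the points where $dg$ vanishes on $\ker dG$, that is, the points of $K$.

Any two embeddings of $M^\circ$ into $\R^6$ are ambient isotopic, because a generic homotopy between them is an isotopy near a $2$-dimensional spine. So our embedding extends to an embedding of $M$ in any given isotopy class. The obstruction to applying Theorem~\ref{thm:gromov} with $\Sigma=M^\circ$ lies in $\pi_3(V_{6,3},U(3))$, where $V_{6,3}=SO(6)/SO(3)$. This group vanishes (cf.\ \cite{SS3}). Indeed, $\pi_2U(3)=0$, and the maps $\pi_3U(3)\to\pi_3SO(6)\to\pi_3V_{6,3}$ are onto because $SO(6)/U(3)=\C P^3$ and $\pi_2SO(3)=0$.
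\end{proof}

\begin{remark}
The ``only if'' part of \cite[Theorem~8.1]{KT} is deduced there from a result on generic immersions. Theorem~\ref{thm:closed}, applied to $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$, shows that it has to be read as a statement on generic embeddings.
\end{remark}

\begin{remark}
The subset $K=M$ occurs whenever $M$ embeds into $\C^2\subset\C^3$. Thus \textit{every} closed subset of $S^3$ is a set of complex tangents. We do not know whether $K=M$ occurs for every orientable $M$. This is a problem of a different nature, since the image then bounds a complex variety \cite{HL}.
\end{remark}

\section{Generic homomorphisms}\label{sect:hom}
We return to arbitrary $m<2n$. Write $\Phi'\simeq\Phi$ if $\Phi'=A\Phi B$, where $A$ and $B$ are automorphisms of the complex bundles $W$ and $E$ homotopic to the identity. This relation preserves genericity, the sets $\Sigma_k$ and the normal charts. We need the following standard stability property.

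\begin{lemma}\label{lem:stable}
Let $\Phi$ be generic. Every $\Phi'$ which is sufficiently $C^\infty$-close to $\Phi$ is generic and satisfies $\Phi'_{h(x)}=A_x\Phi_xB_x$. Here $h$ is a diffeomorphism of $M$ which is $C^1$-close to the identity, and $A_x\co W_x\to W_{h(x)}$ and $B_x\co E_{h(x)}\to E_x$ are isomorphisms, smooth in $x$ and close to parallel transport.
\end{lemma}

\begin{proof}
Put $\Phi_t=\Phi+t(\Phi'-\Phi)$. The tangent space to the rank stratum at $\Phi_t$ consists of the maps $a\Phi_t+\Phi_tb$. So $\Phi_t$ is generic exactly when the real bundle map
\[
\End W\oplus\End E\oplus TM\to\Hom(E,W),\qquad(a,b,\xi)\mapsto a\Phi_t+\Phi_tb-\nabla_\xi\Phi_t
\]
is onto. This holds for $t=0$, and hence for all $t\in[0,1]$. Choose a small smooth preimage $(a_t,b_t,\xi_t)$ of $\Phi'-\Phi$. Along the flow lines of $\xi_t$, the covariant derivative of $\Phi_t$ is $a_t\Phi_t+\Phi_tb_t$. Integration of this linear equation gives the result.
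\end{proof}

The relation $\simeq$ does not preserve formal immersions, and we now describe the failure. Recall that for $a\le b$ the non-injective maps in $\Hom_\R(\R^a,\R^b)$ are stratified by rank, with a dense top stratum of codimension $b-a+1$. Their complement has the homotopy type of the Stiefel manifold $V_{b,a}$, which is $(b-a-1)$-connected. If $a<b$, then $\pi_{b-a}V_{b,a}$ is cyclic and is generated by a meridian of the top stratum. If $a=b$, then crossing the top stratum interchanges the two components.

Let $x\in\Sigma_k(\Phi)$. Taking imaginary parts gives a real-linear isomorphism
\[
\Hom_\C(Z_x,E_x)\longrightarrow\Hom_\R(Z_x,T_xM),\qquad\iota\longmapsto\Imag\iota.
\]
Let $\Delta$ be the set of those $\iota$ for which $\Imag\iota$ is not injective. An injective $\iota$ lies in $\Delta$ exactly when its image contains a non-zero real vector. Therefore \textit{$A\Phi B$ is injective on $T_xM$ if and only if $B^{-1}|_{Z_x}\notin\Delta$.} The complement of $\Delta$ has the homotopy type of $V_{m,2r}$, and
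\begin{equation}\label{eq:codim}
\operatorname{codim}\Delta=m-2r+1=e+1+2(d-r).
\end{equation}
We always have $d\ge r$, with equality exactly when $k=1$ and $m\ge n$.

\section{Corrugation and straightening}\label{sect:local}
This section contains three local lemmas. The first is a corrugation in the manner of Nash \cite{Nash} and of convex integration \cite{Gromov}. It makes a given $1$-form nearly exact, modulo the image of a linear map which we may perturb.

\begin{lemma}\label{lem:corr}
Let $S\subset\R^e$ be open, and let $V$ and $N''\ne0$ be finite-dimensional complex vector spaces. Consider maps $P\co S\to V$ and $R\co S\to\Hom(N'',V)$, and a $V$-valued $1$-form $\Psi$ with $dP=\Psi$ near a closed set $C\subset S$. For any compact $D\subset S$ and $\varepsilon>0$, there are maps $P'$, $R'$ and an $N''$-valued $1$-form $\theta$ such that
\[
|P'-P|<\varepsilon,\qquad|R'-R|<\varepsilon,\qquad|dP'-R'\theta-\Psi|<\varepsilon\quad\text{on }D,
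\]
and such that $P'=P$, $R'=R$ and $\theta=0$ near $C$.
\end{lemma}

\begin{proof}
On $D$ write $dP-\Psi=\sum_{j=1}^ea_j\,ds_j$, where the $a_j\co S\to V$ have compact supports disjoint from $C$. Let $\eta$ be a compactly supported function which is $1$ on these supports and $0$ near $C$. Fix $c\in N''$ and a linear form $c^*$ with $c^*(c)=1$. Starting from $(P_0,R_0,\theta_0)=(P,R,0)$, put
\[
P_j=P_{j-1}+\frac{\omega_j\eta}{i\mu_j\varepsilon_j}R_{j-1}c,\qquad
R_j=R_{j-1}+\varepsilon_j\overline\omega_j\,a_jc^*,\qquad
\theta_j=\theta_{j-1}+\frac{\omega_j\eta}{\varepsilon_j}\,c\,ds_j,
\]
where $\omega_j=\exp(i\mu_js_j)$ and $\varepsilon_j,\mu_j>0$. Since $\eta a_j=a_j$, we have
\[
dP_j-R_j\theta_j=dP_{j-1}-R_{j-1}\theta_{j-1}-a_j\,ds_j
-\varepsilon_j\overline\omega_j\,a_j\,c^*(\theta_{j-1})
+\frac{\omega_j}{i\mu_j\varepsilon_j}\,d(\eta R_{j-1}c).
\]
Choose first $\varepsilon_j$ small and then $\mu_j$ large. The last two terms, as well as $P_j-P_{j-1}$ and $R_j-R_{j-1}$, become as small as we please. We take $(P',R',\theta)=(P_e,R_e,\theta_e)$.
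\end{proof}

For the other two lemmas, fix a normal chart of a generic $\Phi$ at a point of $\Sigma_k$, and let the target be $\C^n$. Put $S=\{u=0\}$, and let $N$ be the real vector space $\{s=0\}$. We write points as $(s,y)$ with $y\in N$. The coordinates trivialise $E$ as $T_S\oplus N_\C$, the sum of the complexifications of $\R^e$ and $N$. We put
\[
T=\ker(du\co E\to\C^d).
\]
Note that $T$ contains $T_S$ and has $d$ more dimensions. Schur complements are always computed in the normal frames, so that $\sigma(\Phi)=u$.

Let $S'$ be open and relatively compact in $S$. Consider a map $F_1$ to $\C^n$ defined near $S'$, and a family $B_1(s)$ of automorphisms of $E$. We call $(F_1,B_1)$ \textit{admissible} if, along $S'$, the homomorphism $\Phi_1=dF_1\,B_1^{-1}$ has rank $\rho$ and $\sigma(\Phi_1)$ is defined. The next lemma plays the role of a complex change of the source variables.

\begin{lemma}\label{lem:subst}
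Let $(F_1,B_1)$ be admissible, and let $B_2(s)$ be automorphisms of $E$ which fix $T_S$ pointwise. Then there is a map $F_2$, equal to $F_1$ on $S'$ and wherever $B_2(s)=1$, such that $\Phi_2=dF_2\,(B_1B_2)^{-1}$ satisfies
\[
\Phi_2=\Phi_1\quad\text{and}\quad d(\sigma(\Phi_2))=d(\sigma(\Phi_1))\circ B_2\quad\text{along }S'.
\]
\end{lemma}

\begin{proof}
Put $\xi(s,y)=(B_2(s)-1)y\in E$ and $F_2=F_1+dF_1(\xi)+\frac12D^2F_1(\xi,\xi)$. Then
\[
dF_2=(dF_1+\partial_\xi dF_1)(1+d\xi)+O(|y|^2),
\]
and $1+d\xi=B_2$ along $S'$. Hence $\Phi_2=\Phi_1+\partial_\xi\Phi_1+\Phi_1b+O(|y|^2)$ for an endomorphism $b$ vanishing on $S'$. The term $\Phi_1b$ is tangent to the rank stratum, and so does not contribute to $d(\sigma(\Phi_2))$ along $S'$. The first two terms contribute $d(\sigma(\Phi_1))\circ(1+d\xi)$.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $(F_1,B)$ be admissible, and suppose that the pair $(\Phi_1,d(\sigma(\Phi_1)))$ is sufficiently close to $(\Phi,du)$ along $S'$. Then there is a diffeomorphism $h$, defined near $S'$ and fixing $S'$ pointwise, such that
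\[
d(F_1\circ h)=A\,\Phi\,B'\,B\,dh\quad\text{near }S'.
\]
Along $S'$ the factors $A$, $B'$ and $dh$ are close to the identity, and they equal the identity where the two pairs agree. Near a point of $S'$ near which $\Phi_1=\Phi$, each of $h$, $A$ and $B'$ is the identity. The required closeness depends only on $\Phi$, the chart and $S'$.
\end{lemma}

\begin{proof}
The map $(s,u)\mapsto(s,\sigma(\Phi_1)(s,u))$ fixes $S'$ and has derivative close to the identity there. Let $h$ be its inverse near $S'$. It preserves $s$, so $d(F_1\circ h)_x=\Phi_1(h(x))B(s)dh_x$. By \eqref{eq:schur}, the matrix of $\Phi_1(h(x))$ in the normal frames is $\diag(u(x),1)$ multiplied by two triangular factors. Let $A$ and $B'$ be these factors, composed with the maps which identify the normal frames at $x$ and at $h(x)$. The remaining assertions can be read off from \eqref{eq:schur}.
\end{proof}

\begin{remark}\label{rmk:cut}
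We shall apply Lemma~\ref{lem:straight} with $B$ unipotent, though possibly very large, and then \textit{cut off} as follows. Let $F$ be the global map being modified. Let $\beta\co M\to[0,1]$ be supported in a sufficiently thin neighbourhood of a compact subset of $S'$. Replace $F_1\circ h$ by $F+\beta(F_1\circ h-F)$, and each factor $\Gamma$ among $A$, $B'$, $B$, $dh$ by $1+\beta(\Gamma-1)$. Each $\Gamma$ is unipotent or close to the identity, so the new factors are global automorphisms homotopic to the identity. If $X\ne\C^n$, we work in a holomorphic chart. The identification of tangent spaces by this chart differs from the one in \S\ref{sect:CT} by one more factor on the left, which is close to the identity for a $C^0$-small modification.
\end{remark}

\section{Maps with prescribed singular sets}\label{sect:maps}
In this section we do not ask that our maps be immersions.

\begin{proposition}\label{prop:local}
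Let $\Phi$ be generic, and let $F$ be a map $C^0$-close to $f$ with $dF=\Phi$ near a compact set $C$. Let $D\subset\Sigma_k(\Phi)$ be a compact set lying in a normal chart which $F$ maps into a holomorphic chart of $X$. Then there are a map $F'$, arbitrarily $C^0$-close to $F$, and $\Phi'\simeq\Phi$, such that $dF'=\Phi'$ near $C\cup D$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sect:local}, with $S'$ a neighbourhood of $D$ in $S$.

\textit{Step 1: a splitting of $E$.} The complex $d$-planes in $E=\C^m$ which meet a given $r$-plane non-trivially form a set of real codimension $2(m-d-r+1)$. This exceeds $e=m-2d$, because $m\ge2d\ge2r$. By Sard's theorem, there is a constant $d$-plane $N'$, arbitrarily close to the span of the $\partial/\partial u_j$, with $N'\cap Z_s=0$ for all $s\in S$. Then $N'$ is complementary to $T$, and $N'\oplus\overline{N'}$ is the complexification of a real complement of $\R^e$. After adding a real-linear function of $u$ to $s$, we may assume that this complement is $N$. With $N''=N_\C\cap T$, we have
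\[
E=T_S\oplus N'\oplus N'',\qquad T=T_S\oplus N'',\qquad\dim N''=d\ge1.
\]
We write vectors of $E$ as $(a,b,c)$ accordingly, and points of $N_\C$ as $w+v$ with $w\in N'$ and $v\in N''$. Choose a smooth family of projections $\Pi_s\co E\to Z_s$ which vanish on $N'$.

\textit{Step 2: a polynomial model.} Put $F_0=F+(\Phi-dF)(s,0)y$. Then $F_0=F$ on $S$ and near $C\cap S$, and $dF_0=\Phi$ on $N_\C$ along $S$. Let $\widetilde F(s,y)$ be the quadratic Taylor polynomial of $F_0$ in $y$. Both $\widetilde F$ and $d\widetilde F$ make sense for $y\in N_\C$. For $w\in N'$, define $P(s,w)=\widetilde F(s,w)$ and
\[
\Lambda(s,w)=d\widetilde F(s,w)+(\Phi-dF_0)(s,0)+\bigl(\partial_w(\Phi-dF_0)\bigr)(s,0)\circ\Pi_s,
\]
where $\partial_w$ is the derivative in the direction $w$. Then $\Lambda(s,0)=\Phi(s,0)$, and the derivatives of $\Lambda$ and $\Phi$ at $(s,0)$ in the directions of $N'$ agree on $Z_s$. Hence, in the normal frames at $(s,0)$,
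\begin{equation}\label{eq:model}
\sigma(\Lambda(s,w))=du(w)+O(|w|^2).
\end{equation}
The last two terms of $\Lambda$ vanish on $N'$. So, with respect to the splitting of $E$,
\[
\Lambda=(\Psi,\ d_wP,\ R).
\]
Let $V$ be the space of polynomial maps $N'\to\C^n$ of degree at most two. We regard $P$ as a map $S\to V$, $R$ as a map $S\to\Hom(N'',V)$, and $\Psi$ as a $V$-valued $1$-form. For $s$ near $C\cap S$ we have $\Lambda=d\widetilde F$, and in particular $\Psi=d_sP$.

\textit{Step 3: corrugation.} Lemma~\ref{lem:corr} gives $P'$, $R'$ and $\theta$ such that, over $S'$, the polynomials $P'$ and
\[
\Lambda'=(d_sP'-R'\theta,\ d_wP',\ R')
\]
are as close as we please to $P$ and $\Lambda$. By \eqref{eq:model} and the implicit function theorem, the equation $\sigma(\Lambda'(s,w))=0$ has a unique small solution $w=\gamma(s)$. It is smooth in $s$, and the $w$-derivative of $\sigma(\Lambda')$ there is close to $du|_{N'}$. We need no bound on $\theta$ or $d\gamma$. Put
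\[
G(s,w+v)=P'(s,\gamma(s)+w)+R'(s,\gamma(s)+w)\,v+\tfrac12D^2F_0(s,0)(v,v).
\]
Differentiating at $v=0$, we find
\begin{equation}\label{eq:dG}
dG(s,w)=\Lambda'(s,\gamma(s)+w)\,B_1(s),\qquad
B_1(a,b,c)=\bigl(a,\ b+d\gamma(a),\ c+\theta(a)\bigr).
\end{equation}
For real $y$ put $F_1=F_0-\widetilde F+G$, so that $dF_1=dG+O(|y|^2)$. By \eqref{eq:dG}, along $S'$ the homomorphism $\Phi_1=dF_1B_1^{-1}$ equals $\Lambda'(s,\gamma(s))$. It thus has rank $\rho$ and is close to $\Phi$. Moreover, $d(\sigma(\Phi_1))$ vanishes on $T_S$, and by \eqref{eq:dG} its restriction to $N'$ is close to the isomorphism $du|_{N'}$.

\textit{Step 4: straightening.} We have no control of $d(\sigma(\Phi_1))$ on $N''$. To correct it, define $\kappa(s)\co N''\to N'$ by $d(\sigma(\Phi_1))(0,\kappa c,c)=0$, and apply Lemma~\ref{lem:subst} with $B_2(a,b,c)=(a,b+\kappa c,c)$. Along $S'$, the resulting $d(\sigma(\Phi_2))$ vanishes on $T$ and is unchanged on $N'$, so it is close to $du$. The product
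\[
B_1B_2(a,b,c)=\bigl(a,\ b+d\gamma(a)+\kappa c,\ c+\theta(a)\bigr)
\]
is unipotent. Apply Lemma~\ref{lem:straight} to $(F_2,B_1B_2)$.

Near $C\cap S'$ we have $P'=P$, $R'=R$, $\theta=0$ and $\gamma=0$. Hence $G=\widetilde F$ and $\kappa=0$ there, and nothing has been changed on some open set $O\supset C\cap S'$ of $M$. Cut off as in Remark~\ref{rmk:cut}, by a function $\beta$ which is $1$ near $D$ and $0$ near $C\smallsetminus O$. This gives $F'$ and $\Phi'$. Finally, on $S'$ the map $F_2\circ h$ equals $P'(s,\gamma(s))$, which is close to $F(s,0)$. So $F'$ is $C^0$-close to $F$ if the support of $\beta$ is thin enough.
\end{proof}

\begin{theorem}\label{thm:maps}
For every generic homomorphism $\Phi$, there are a map $F\co M\to X$, arbitrarily $C^0$-close to $f$, and $\Phi'\simeq\Phi$, such that $dF=\Phi'$ near $\Sigma(\Phi)$.
\end{theorem}

\begin{proof}
We start from $F=f$ and argue by descending induction on $k$. Suppose that $dF=\Phi'$ near a compact neighbourhood $C$ of the compact set $\bigcup_{l>k}\Sigma_l$. The closure of $\Sigma_k\smallsetminus C$ is a compact subset of $\Sigma_k$. Cover it by finitely many compact sets $D_j\subset\Sigma_k$, each in a normal chart whose closure is mapped by $F$ into a holomorphic chart. These charts remain available after $C^0$-small changes of $F$ and changes of $\Phi'$ by $\simeq$. So we can apply Proposition~\ref{prop:local} to each $D_j$ in turn, relative to $C\cup D_1\cup\dots\cup D_{j-1}$.
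\end{proof}

\section{An $h$-principle for embeddings with prescribed singular sets}\label{sect:h}
The differential of a generic embedding isotopic to $f$ gives a generic formal immersion homotopic to $df$. We now show that this is the only restriction on its singular strata.

\begin{theorem}\label{thm:h}
Let $f$ be an embedding of a closed $m$-manifold $M$ into a complex $n$-manifold $X$, where $m<2n$. Let $\Phi$ be a generic formal immersion which is homotopic to $df$ through formal immersions. Then an arbitrarily $C^0$-small isotopy takes $f$ to a generic embedding $F$ with $\Sigma_k(dF)=\Sigma_k(\Phi)$ for all $k$.
\end{theorem}

\begin{proof}
Put $\Sigma=\Sigma(\Phi)$. Theorem~\ref{thm:maps} gives a map $F$ close to $f$ and a path $\Phi_t=A_t\Phi B_t$, with $A_0$ and $B_0$ the identities, such that $\Phi_1=dF$ near $\Sigma$.

\textit{Step 1: general position.} By the multijet transversality theorem, a $C^\infty$-small perturbation $F'$ of $F$ has the following properties.
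\begin{enumerate}
\item[(i)] It is an immersion along its singular set, by \eqref{eq:codim}.
\item[(ii)] It is injective on its singular set, by \eqref{eq:dim}.
\item[(iii)] If $m\ge n$, then on a dense subset of $\Sigma_1(dF')$ the second derivative induces a non-degenerate quadratic form on $\ker dF'$, with values in the line $\operatorname{coker}dF'$.
\end{enumerate}
Apply Lemma~\ref{lem:stable} to $\Phi_1$ and $\Phi_1+dF'-dF$. Near $\Sigma$, the differential of $F'\circ h$ is $\Phi_1$ multiplied by global automorphisms close to the identity. Replacing $F$ by $F'\circ h$ and prolonging the path, we may thus assume that $F$ has these properties along $\Sigma$.

\textit{Step 2: making every $\Phi_t$ injective on $TM$ along $\Sigma$.} Over $\Sigma_k$ put $\iota_t=B_t^{-1}|_Z$, where $Z=\ker\Phi$. Both $\iota_0$ and $\iota_1$ avoid $\Delta$. Perturb $B_t$ for $0<t<1$ to make $\iota_t$ transverse to $\Delta$. By \eqref{eq:codim}, it can meet $\Delta$ only if $m\ge n$ and $k=1$. The intersections are isolated and form a closed subset of $\Sigma\times[0,1]$, so they are finite in number.

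Let $S$ be a component of $\Sigma_1$ over which there are intersections. It has dimension $e=m-2r$. We look for a path from $\iota_0$ to $\iota_1$ over $S$ which avoids $\Delta$ and agrees with $\iota_t$ outside a compact set. For $e\ge1$ the only obstruction lies in $H^e_c(S;\pi_eV_{m,2r})$, with local coefficients. Since $S$ is connected, we can kill it by altering $\iota_1$ on any small disc by a suitable element of $\pi_eV_{m,2r}$. For $e=0$ we may instead have to move $\iota_1$ to the other component of $V_{m,m}$. We claim that these alterations can be realised by changing $F$.

Take a point $p\in S$ as in (iii) and a normal chart of $\Phi_1$ at $p$. Property (iii) says that $du\circ\iota_1\co Z\to\C^d$ is invertible near $p$. Let $\lambda(s)\in\Hom(\C^d,T)$ be supported in a small disc around $p$. Then $B=1+\lambda\,du$ is unipotent, fixes $T_S$, and satisfies $du\circ B=du$. Apply Lemma~\ref{lem:subst} to the pair $(F,1)$ with $B_2=B$, then apply Lemma~\ref{lem:straight}, and cut off by a function which is $1$ near the support of $\lambda$. The map $F$ is unchanged on $\Sigma$, and the path $\Phi_t$ is prolonged inside a small ball around $p$. Its new end is again the differential of the new map near $\Sigma$. Since the two pairs in Lemma~\ref{lem:straight} agree along $S$, the section $\iota_1$ is replaced by
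\[
B^{-1}\iota_1=\iota_1-\lambda\circ du\circ\iota_1.
\]
Thus we can add to $\iota_1$ any section of $\Hom(Z,T)$ supported near $p$.

Consider the affine space $\mathcal A=\iota_1(p)+\Hom(Z_p,T)$. The open set of all $\iota$ with $du\circ\iota$ invertible is the product $\mathcal A\cdot GL(Z_p)$. This set meets $\Delta$, because $T$ has a complement containing a real vector. The strata of $\Delta$ are invariant under $GL(Z_p)$. Hence $\mathcal A$ is transverse to them and meets the top one. For $e\ge1$ it follows that $\mathcal A\smallsetminus\Delta$ is connected and contains a meridian of $\Delta$, so that $\pi_e(\mathcal A\smallsetminus\Delta)\to\pi_eV_{m,2r}$ is onto. For $e=0$ it follows that $\mathcal A$ meets both components. On a sufficiently small disc, where $\iota_1$ is nearly constant, a suitable $\lambda$ therefore produces the desired alteration. This proves the claim. The new $\iota_1$ avoids $\Delta$, so (i) and (ii) still hold.

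We now have a path $\iota'_t$ over $S$ which avoids $\Delta$, has the same ends as the prolonged path $\iota_t$, and agrees with it outside a compact set. The non-injective complex-linear maps $Z\to E$ have real codimension $2(m-r+1)>e+2$. So the linear homotopy between the two paths can be perturbed to run through injective maps. Since $B\mapsto B^{-1}|_Z$ is a fibration onto the injective maps, this homotopy is covered by a deformation of $B_t$ with fixed ends, supported near a compact subset of $S$. We do this for each of the finitely many components concerned.

Every $\Phi_t$ is now injective on $TM$ along $\Sigma$, and hence on a fixed neighbourhood of $\Sigma$. Replace $\Phi_t(x)$ by $\Phi_{t\beta(x)}(x)$, where $\beta$ is supported in this neighbourhood and equals $1$ near $\Sigma$. Then $\Phi_1$ is homotopic to $df$ through formal immersions, has singular set $\Sigma$, and equals $dF$ near $\Sigma$.

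\textit{Step 3: extension to an embedding.} Join $f$ to $F$ by short geodesics, and perturb this homotopy slightly with fixed ends, obtaining $H_t$. By \eqref{eq:dim},
\[
\dim\Sigma+1<2n-m+1\qquad\text{and}\qquad2\dim\Sigma+1<2n.
\]
So we may assume that every $H_t$ is an immersion along $\Sigma$ and is injective on $\Sigma$. Then $H_t$ is an isotopy of a neighbourhood of $\Sigma$. Its velocity is small, and extends to a small compactly supported time-dependent vector field on $X$. The flow of this field is a $C^0$-small isotopy taking $f$ to an embedding $g$ with $g=F$ near $\Sigma$.

There is a homotopy $\Theta_t$ of formal immersions from $dg$ to $\Phi_1$, and near $\Sigma$ it is a loop. Contract this loop by $\Theta_{t,t'}=(1-t')\Theta_t+t'\Theta_0$. The maps which are not injective on $TM$ have codimension $2n-m+1>\dim\Sigma+2$. After a perturbation fixed on the boundary of the square, every $\Theta_{t,t'}$ is therefore a formal immersion near $\Sigma$. For a cut-off function $\beta$ as before, $\Theta_{t,\beta(x)}(x)$ is a homotopy of formal immersions from $dg$ to $\Phi_1$ which is stationary near $\Sigma$. Theorem~\ref{thm:gromov} completes the proof.
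\end{proof}

\section{Knots and links of complex tangents in all dimensions}\label{sect:main}
From now on, $M$ is a closed connected manifold of dimension $n\ge3$, and $f$ is an embedding of $M$ into a complex $n$-manifold $X$. In this case the conditions on $\Phi$ in Theorem~\ref{thm:h}, other than genericity, can be dropped as soon as $\Phi$ has a singular point.

\begin{theorem}\label{thm:equi}
Let $\Phi\co TM\otimes\C\to f^*TX$ be any generic homomorphism with $\Sigma(\Phi)\ne\emptyset$. Then an arbitrarily $C^0$-small isotopy takes $f$ to a generic embedding $F$ with $\Sigma_k(dF)=\Sigma_k(\Phi)$ for all $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:codim}, we may assume that $\Phi$ is a formal immersion, after multiplying it on the right by an automorphism close to the identity. The only obstruction to joining $\Phi$ to $df$ through formal immersions lies in the cyclic group $H^n(M;\pi_nV_{2n,n})$, with local coefficients. It changes by a generator when a path of homomorphisms crosses, once and transversely, the set of maps which are not injective on $TM$. By Theorem~\ref{thm:h}, it suffices to produce such crossings, with either sign, by paths of the form $\Phi B_t$.

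The normal charts show that $\Sigma_1$ is dense in $\Sigma(\Phi)$, so there is a small $(n-2)$-disc $D\subset\Sigma_1$. Trivialise $Z$ and $TM$ over $D$ so that the inclusion $\iota_0\co Z\to E$ is constant. Since $\Delta$ has codimension $n-1\ge2$, its complement is connected. So there is a family of injective maps $\iota_t(s)\co Z\to E$, for $(s,t)\in D\times[0,1]$, which equals $\iota_0$ for $t=0$ and near $\partial D$, and meets $\Delta$ once, transversely and at an interior point. Choose automorphisms $B_t$ of $E$, supported near $D$, with $B_0=1$ and $B_t^{-1}|_Z=\iota_t$. Then $\Phi B_t$ fails to be injective on $TM$ at just one point of $M\times[0,1]$.

We check that this crossing is transverse. Let $\Phi'$ be the value of $\Phi B_t$ there. Its kernel is spanned by a real vector $v=\iota(z)$. We must show that the derivative of $\Phi B_tv$ with respect to $(x,t)$ maps onto $W/\Phi'(TM)$. By genericity, the directions normal to $\Sigma_1$ map onto $W/\Phi'(E)$. Along $D\times[0,1]$ we have $\Phi B_t\iota_t(z)=0$, so the derivative in these directions is $-\Phi'(\dot\iota(z))$. Its class in $\Phi'(E)/\Phi'(TM)\cong TM/\R v$ is $-\Imag\dot\iota(z)$. These classes fill $TM/\R v$, precisely because $\iota$ is transverse to $\Delta$.

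Composing the family $\iota_t$ with a reflection of $D$ reverses the sign of the crossing. Repeating the construction on disjoint discs, we can therefore kill the obstruction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $f$ be an embedding of a closed connected $n$-manifold $M$ into a complex $n$-manifold $X$, where $n\ge3$. For a non-empty closed submanifold $i\co L\to M$ of codimension two, the following are equivalent.
\begin{enumerate}
\item[(1)] $L$ is the set of complex tangents of a generic immersion homotopic to $f$.
\item[(2)] $L$ is the set of complex tangents of a generic embedding obtained from $f$ by an arbitrarily $C^0$-small isotopy.
\item[(3)] There are a coorientation of $L$ and a complex line bundle $Q$ over $L$ such that $i_![Q]=[f^*TX]-[TM\otimes\C]$ in $K(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:nec}. Assume (3), and put $Z=Q\otimes\nu^*$. For dimensional reasons $Z$ embeds into $E|_L$, so $E=p^*Z\oplus E'$ over the tubular neighbourhood of $L$. Glue $p^*Q\oplus E'$ over this neighbourhood to $E$ over $M\smallsetminus L$ by means of $\tau\oplus1$, with $\tau$ as in \eqref{eq:taut}. We obtain a bundle $W'$ of rank $n$ and a generic map $E\to W'$ with singular set $L$. By construction,
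\[
[W']-[E]=i_![Q]=[W]-[E].
\]
Stably isomorphic complex bundles of rank $n$ over an $n$-manifold are isomorphic. Hence $W'\cong W$, and Theorem~\ref{thm:equi} gives (2).
\end{proof}

In the next corollary, $[L]^*=i_*1\in H^2(M;\Z)$ denotes the class dual to a cooriented $L$, and $\xi=[f^*TX]-[TM\otimes\C]$.

\begin{corollary}\label{cor:coh}
Suppose that $n\le5$, or that $\xi=0$. Then the conditions of Theorem~\ref{thm:main} hold if and only if $L$ has a coorientation with $[L]^*=c_1(\xi)$, and $c_2(\xi)$ vanishes on $M\smallsetminus L$. In particular, for $M$ orientable and $X=\C^n$, they hold if and only if
\begin{itemize}
\item $[L]=0\in H_{n-2}(M;\Z)$ for some orientation of $L$, when $n\le4$ or $M$ is stably parallelisable;
\item $[L]=0$ for some orientation of $L$, and $p_1(M)$ vanishes on $M\smallsetminus L$, when $n=5$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $z=c_1(Q\otimes\nu^*)$. The total Chern class of $i_![Q]$ is $1+i_*\bigl((1+z)^{-1}\bigr)$. It suffices to check this for the universal pair $(Q,\nu)$. There the restriction from the Thom space to the zero section is injective on reduced cohomology, and the formula reads $c(Q)/c(Q\otimes\nu^*)=1+c_1(\nu)/(1+z)$. Thus
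\[
c_1(i_![Q])=[L]^*,\qquad c_2(i_![Q])=-i_*z.
\]
As $Q$ varies, $z$ runs over $H^2(L;\Z)$. By the Gysin sequence, $i_*z$ then runs over all classes in $H^4(M;\Z)$ which vanish on $M\smallsetminus L$. This proves the necessity. It also proves the sufficiency for $n\le5$, where a $K$-class of rank zero is determined by $c_1$ and $c_2$. If $\xi=0$ and $[L]^*=0$, take $Q$ trivial. Then $i_![Q]=1-[\ell^*]$, where $\ell$ is the line bundle with $c_1(\ell)=[L]^*$, so $i_![Q]=0$.

For $M$ orientable and $X=\C^n$ we have $c_1(\xi)=0$ and $c_2(\xi)=p_1(M)$. Finally, $H^4(M\smallsetminus L;\Z)=0$ when $n\le4$.
\end{proof}

\begin{remark}
The condition $[L]=0$ of \cite{KT} is therefore sufficient for all orientable $4$-manifolds in $\C^4$, but not for all orientable $5$-manifolds in $\C^5$. For example, a $3$-sphere in a small ball of $\C P^2\times S^1$ does not occur, since $p_1$ is non-zero on a copy of $\C P^2$ in its complement.
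\end{remark}

\begin{corollary}\label{cor:main}
Let $n\ge3$. A non-empty closed submanifold of codimension two in $S^n$ is the set of complex tangents of a generic embedding $S^n\to\C^n$ if and only if it is orientable. In particular, every knot or link of $(n-2)$-spheres in $S^n$ occurs.
\end{corollary}

\end{document}
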